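\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Ass}[Lem]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Extremal elliptic surfaces \& the fibers of the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\pi:X\ra C$ be an elliptic surface without multiple fibers over a curve of any genus, with $p_g(X)>1$. We prove that $X$ has a non-trivial deformation with constant Hodge structure on $H^*(X)$ if and only if $\pi$ is extremal and has constant $j$-invariant.

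We also solve this problem for $H^2(X)$ alone, except for a bounded family of fibrations with constant $j$-invariant and at most four singular fibers.
\end{abstract}
\subjclass{14J27 (Primary); 14C34, 14D07, 14H40 (Secondary)}
\keywords{Elliptic surfaces, period map, local Torelli}
\maketitle

\section{Introduction}
An elliptic surface $\pi:X\ra C$ is called \emph{extremal} if its Jacobian fibration $\Jac(\pi)$ has Picard number $h^{1,1}$ and a finite Mordell-Weil group. Kloosterman \cite[Theorem 1.1]{Kl1} proved that an elliptic surface over $\Ps^1$, without multiple fibers and with $p_g>1$, violates infinitesimal Torelli exactly when it is extremal and has constant $j$-invariant. These surfaces even move in families with constant periods.

Over other base curves the differential of the period map was studied by Sait\=o \cite{Sai}, Ikeda \cite{Ike}, Kloosterman \cite{Kl2}, Engel, Greer and Ward \cite{EGW} and Shepherd-Barron \cite{SB1}, \cite[\S 6]{SB2}. There are non-extremal counterexamples to infinitesimal Torelli over curves of every positive genus \cite[\S 4]{Kl2}. However, a vector in the kernel of the differential need not come from a family with constant periods. The subject of this paper is the existence of such families.

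Let $\Phi(X)$ be the fiber through $X$ of the period map of $H^*(X)$ on the Kuranishi space of $X$. Let $\Phi_2(X)\supset\Phi(X)$ be the fiber of the period map of $H^2(X)$. Both are germs of analytic sets, and both are points if $X$ satisfies infinitesimal Torelli. Our first result says that Kloosterman's surfaces are the only ones, over any base, for which $\Phi(X)$ is not a point.

\begin{Thm}\label{total} Let $\pi:X\ra C$ be an elliptic surface without multiple fibers, with $p_g(X)>0$. Then $\dim\Phi(X)>0$ if and only if $p_g(X)>1$, $j(\pi)$ is constant and $\pi$ is extremal.
\end{Thm}

It follows that the remaining Jacobian elliptic surfaces of Kodaira dimension one with $p_g>0$ are determined by their cohomology up to finitely many possibilities (Corollary~\ref{finite}).

For $H^2$ alone there are more exceptions. Write $g=g(C)$, $L=(R^1\pi_*\cO_X)^{-1}$ and $d=\deg L$. Let $\Delta\subset C$ be the set of points with a singular fiber and let $s=\#\Delta$. We call $\pi$ \emph{special} if $C$ is a hyperelliptic curve $w^2=H(u)$ with $\deg H=2g+1\geq5$, if $L\cong\cO(Q)$ for the point $Q$ at infinity, and if $\Jac(\pi)$ is given by
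\[ y^2=x^3+A(u)x+B(u),\qquad \deg A\leq2,\quad \deg B\leq 3.\]

\begin{Thm}\label{noncst} Let $\pi$ be as in Theorem~\ref{total}, with $j(\pi)$ non-constant. Then $\dim\Phi_2(X)>0$ if and only if one of the following holds.
\begin{enumerate}
\item $\pi$ is special.
\item $g=d=1$, and $\Jac(\pi)$ is the base change of an elliptic $K3$ surface by a cover $C\ra\Ps^1$ which has no point of ramification index $3$ over a fiber of type $IV$.
\end{enumerate}
\end{Thm}

The closest earlier results concern $g=d=1$. Ikeda \cite[Theorem 1.1]{Ike} found a family on which the period map of $H^2$ has one-dimensional fibers and that of $H^*$ has finite fibers. Arapura, Greer and Zhang \cite[\S 5]{AGZ} obtained families with constant $H^2$ from quadratic base changes of a $K3$ surface. The ``if'' part of Theorem~\ref{noncst} extends their construction. The main point is the converse.

If $j(\pi)$ is constant then the monodromy of $\pi$ is a character $\chi$ of $\pi_1(C-\Delta)$ of order $1,2,3,4$ or $6$. We call $\pi$ \emph{cospecial} if the fibration with the same $j$-invariant and monodromy $\chi^{-1}$ is special and has a smooth fiber over $Q$. For $\chi\neq1$ we need two more conditions.
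\begin{itemize}
\item[(I)] There is a double cover $\phi:C\ra\Gamma$ whose involution preserves $\chi$, such that $L$ is not a pull-back from $\Gamma$ and some non-zero vector field on $\Gamma$ vanishes on $\phi(\Delta)$.
\item[(II)] $C$ is hyperelliptic and $\chi^2$ is the monodromy of $\sqrt G$ for a binary form $G$ on $\Ps^1$, where either $\deg G=0$ and $s\leq4$, or $\deg G=2$ and $s\leq3$, or $\deg G=4$ and $s=0$.
\end{itemize}

\begin{Thm}\label{cst} Let $\pi$ be as in Theorem~\ref{total}, with $j(\pi)$ constant. In each of the following ranges, $\dim\Phi_2(X)>0$ is equivalent to the stated condition.
\begin{enumerate}
\item For $g=0$: $p_g(X)>1$ and $\pi$ is extremal.
\item For $g=1$ and $(d,s)\neq(2,4)$: $d=1$ or $s=d+1$.
\item For $g\geq2$ and $s\geq5$: $\pi$ is special or cospecial.
\item For $g>70$ and $s\leq4$: $\pi$ is special or cospecial, or $\chi\neq1$ satisfies \textup{(I)} or \textup{(II)}.
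\end{enumerate}
\end{Thm}

Part (1) is contained in \cite{Kl1}. For $\chi$ of order two, part (4) is a statement on Prym maps of double covers. In that case it is due to Naranjo \cite{Nar} for $s=0$, with a better bound on $g$, and the hyperelliptic families for $s=2,4$ are those of Naranjo and Ortega \cite[\S 4]{NO}.

Theorems~\ref{total} and~\ref{noncst} leave no case open. Theorem~\ref{cst} does: we do not classify the case $s\leq4$, $2\leq g\leq70$, nor the case $(g,d,s)=(1,2,4)$. These surfaces have $p_g\leq72$. We do not claim that the bound $70$ is sharp.

Section~\ref{Prel} reduces the problem to Weierstrass equations. In section~\ref{const} we study constant $j$-invariants, and show that the singular fibers cannot move non-trivially on a fixed curve of positive genus. In section~\ref{base} we show that certain families are base changes of a single surface, which gives Theorem~\ref{noncst}. Section~\ref{Tor} contains the proofs of Theorem~\ref{total} and of parts (1)--(3) of Theorem~\ref{cst}. Part (4) is proved in section~\ref{few}.

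\section{Preliminaries and conventions}\label{Prel}
\begin{Ass} The elliptic surface $X$ is compact K\"ahler, relatively minimal, has no multiple fibers, and satisfies $p_g(X)>0$ and $2g-2+d>0$.\end{Ass}

The last condition only removes $K3$ surfaces and tori. These satisfy infinitesimal Torelli, in agreement with the three theorems.

We write line bundles on curves additively and denote the canonical bundle of $C$ by $K$. For the following facts see \cite[Chapter I]{FM}. We have $H^0(\Omega^2_X)=H^0(K+L)$, and $-L$ is the sheaf of vertical vector fields. The fibration $\Jac(\pi)$ is given by \emph{Weierstrass data} $(C,L,A,B)$, with $A\in H^0(4L)$ and $B\in H^0(6L)$. These are minimal, which means that the \emph{weight}
\[ \alpha(P)=\min(v_P(A)/4,\,v_P(B)/6)\]
of each point is less than $1$. The weights of $I_\nu, II, III, IV, I_\nu^*, IV^*, III^*, II^*$ are $0,\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$. Suppose $\Jac(\pi)$ is the base change of $Y\ra\Gamma$ by a cover $\phi$ with ramification indices $e_P$. Making the pulled back equation minimal gives
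\begin{equation}\label{bc}
K+L=\phi^*(K_\Gamma+L_Y)+\sum m_PP,\qquad m_P=e_P-1-\lfloor e_P\,\alpha_Y(\phi(P))\rfloor\geq0.
\end{equation}

Families are taken over a small disc $T$ with coordinate $t$, and $\cC\ra T$ denotes the family of base curves. A \emph{general} $t$ is one outside a countable set. The functions, divisors, subbundles and involutions on the curves $C_t$ are parameterized by countably many analytic spaces over $T$. Hence for general $t$ they extend to the nearby fibers, together with the relations between them. We use this freely, and often drop the index $t$.

\begin{Def} A family of Weierstrass data is \emph{isoperiodic} if, near a general $t$, the image of $H^0(K+L)$ in $H^1(C_t-S_t,R^1\pi_*\C)$ is constant. Here $S_t$ is any non-empty finite set containing $\Delta_t$.
\end{Def}

The image is computed by integration along the fibers, so it depends only on $\Jac(\pi)$.

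\begin{Prop}\label{arc} Let $f:\cX\ra T$ be induced by a non-constant arc in $\Phi_2(X)$.
\begin{enumerate}
\item The $X_t$ are elliptic surfaces without multiple fibers. Their Weierstrass data form a family which is non-trivial over every open subset of $T$.
\item There is a basis $\omega_i$ of the relative holomorphic $2$-forms with the following property. If $\cX$ is written as $(U\times\C)/(\Z+\tau\Z)$ over $U\subset\cC$, with fiber coordinate $z$, then $\omega_i$ is induced by $a_i\wedge dz$, where $a_i$ is a holomorphic $1$-form on $U$ and
\[ da_i=0,\qquad a_i\wedge d\tau=0.\]
\end{enumerate}
\end{Prop}

\begin{proof} (1) The plurigenera are constant \cite{Iit}, so a relative pluricanonical map extends $\pi$ to a morphism $\cX\ra\cC$ onto a smooth family of curves. Every fiber of $\pi$ has a reduced component, so this morphism has local sections. Hence no multiple fibers appear, and the local Weierstrass models give a family of Weierstrass data.

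Suppose this family is trivial over some open set. There $\cX$ is, locally over $C$, a simultaneous minimal resolution of a constant family, hence constant. So the Kodaira-Spencer class comes from some $\xi\in H^1(C,-L)$. For $\omega\in H^0(K+L)$ the contraction with $\xi$ is pulled back from $H^1(C,K)$. Up to a constant factor this reads
\begin{equation}\label{twist} \xi\lrcorner\,\omega=\langle\xi,\omega\rangle[F],\end{equation}
where $[F]\neq0$ is the class of a fiber. Since the periods are constant, Serre duality gives $\xi=0$.

Thus the Kodaira-Spencer class is a torsion section of $R^1f_*\Theta_{\cX/T}$. Vector fields on $X_t$ are vertical, so $h^0(\Theta_{X_t})=h^0(-L)=h^{0,1}(X_t)-g$ is constant, and this sheaf is torsion free. Hence $\cX$ is trivial. This is impossible, because the leading coefficient of an arc in the Kuranishi space is an obstruction to triviality.

(2) Choose the $\omega_i$ with constant cohomology classes. The obstruction to lifting $\omega_i$ to a holomorphic $2$-form $\Omega$ on $\cX$ is its product with the Kodaira-Spencer class, which vanishes. We have $d\Omega=dt\wedge\omega'$, where the relative holomorphic form $\omega'$ represents the derivative of the class of $\omega_i$. So $d\Omega=0$.

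On $U\times\C$ write $\Omega=a\wedge dz+b$, where $a$ and $b$ do not involve $dz$. Invariance under the lattice shows that $a$ is doubly periodic, hence independent of $z$, and that
\[ b(z+1)=b(z),\qquad b(z+\tau)=b(z)-a\wedge d\tau.\]
Then $\partial b/\partial z$ is doubly periodic, so $b$ is affine in $z$. By the first equation $b$ is independent of $z$. Now the second gives $a\wedge d\tau=0$, and $d\Omega=0$ gives $da=0$.
\end{proof}

\begin{Prop}\label{lift} If the Weierstrass data of $X$ are the central member of a non-trivial isoperiodic family, then $\dim\Phi_2(X)>0$.
\end{Prop}

\begin{proof} After a finite base change the Weierstrass models have a simultaneous resolution $J_t$ \cite{Bri}. The surface $X$ is a torsor under the sheaf $\mathcal J$ of local sections of $J_0$. Fix $P\notin\Delta$. There is an exact sequence $0\ra R^1\pi_*\Z\ra\cO(-L)\ra\mathcal J$ whose last map has a cokernel with finite support, so $H^1(C-P,\mathcal J)=0$. Hence $X$ is obtained from $J_0$ by regluing over an annulus around $P$, using translation by a section.

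In a coordinate $\zeta$ at $P$ this section is $z=(m+n\tau)\log(\zeta)/2\pi i+\sigma(\zeta)$, with $m,n\in\Z$ and $\sigma$ single-valued. The same formula defines a section for $J_t$. Add to it $\sum c_i\sigma_i$, where the $\sigma_i$ represent a basis of $H^1(-L)$. Regluing gives a deformation $X_{t,c}$ of $X$ with Jacobian $J_t$.

Near a general $t$ choose a basis of $2$-forms whose classes are constant on the complement of the fibers over $S_t$. The derivatives of their classes on $X_{t,c}$ are combinations of fiber components, and are orthogonal to all fiber components. By Zariski's lemma they are multiples of $[F]$. So $H^{2,0}(X_{t,c})\oplus\C[F]$ is constant on an open set, and therefore everywhere. The period map thus takes values in the affine space $\mathrm{Hom}(H^{2,0}(X),\C[F])$. By (\ref{twist}) its derivative with respect to $c$ is an isomorphism. The implicit function theorem gives $c(t)$ such that $X_{t,c(t)}$ has constant periods. This family is non-trivial, since its Jacobians vary.
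\end{proof}

\section{Constant $j$-invariant}\label{const}
\begin{Def} A \emph{triple} $(C,\Delta,\chi)$ consists of a curve, a finite subset and a character $\chi\neq1$ of $\pi_1(C-\Delta)$, of finite order $N$, which is non-trivial around each point of $\Delta$.\end{Def}

Multivalued meromorphic functions with monodromy $\chi$ have order $\equiv-\alpha(P) \bmod \Z$ at $P$, for some $\alpha(P)\in[0,1)$. Let $L$ be the line bundle of those of order at least $-\alpha(P)$, and let $d=\deg L$. Define $\alpha',L',d'$ in the same way for $\chi^{-1}$. Then
\[ L+L'=\Delta,\qquad NL\sim\sum N\alpha(P)P,\qquad d+d'=s,\qquad h^0(-L)=h^0(-L')=0,\]
and $d,d'\geq1$ if $s>0$. The spaces
\[ V=H^0(K+L),\qquad W=H^0(K+L')\]
are eigenspaces of holomorphic $1$-forms on the cyclic cover defined by $\chi$.

A family of triples has \emph{constant periods} if $V$ is constant in the cohomology of this cover. Let $\xi\in H^1(\Theta_C(-\Delta))$ be the Kodaira-Spencer class. By Griffiths' formula the periods are constant if and only if, for all $t$,
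\begin{equation}\label{ker} \xi \mbox{ annihilates the image $VW$ of } V\otimes W\ra H^0(2K+\Delta).\end{equation}
This condition is symmetric in $\chi$ and $\chi^{-1}$. If it holds then, as in Proposition~\ref{arc}, every $\omega\in V$ extends to a closed holomorphic $1$-form $a$ on the total space of the covers, in the same eigenspace. We regard $a$ as a multivalued form on $\cC$. Near a component $\zeta=0$ of $\Delta$ it equals $d(\zeta^{1-\alpha}b)$ with $b$ holomorphic. So if $v$ is a meromorphic section of $\Theta_\cC(-\log\Delta)$ with pole divisor $D$ on $C$, then
\begin{equation}\label{av} a(v)|_C\in H^0(D-L').\end{equation}

\begin{Rem}\label{dict} An elliptic surface with constant $j$-invariant and non-trivial monodromy gives a triple with the same $L$ and $\alpha$. For fixed $j$, a family of triples has constant periods if and only if its Weierstrass data are isoperiodic.

Suppose that in Proposition~\ref{arc} the general $X_t$ has constant $j$-invariant. Then $d\tau$ is a multiple of $dt$, so $a_i\wedge d\tau=0$ shows that $\tau$ is constant. The $a_i$ are closed, so $V$ is constant. If $\chi$ were trivial then $C_t$ would be constant by Torelli's theorem, and so would the Weierstrass data. Hence near a general $t$ we obtain a non-trivial family of triples with constant periods.
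\end{Rem}

The next proposition is the main step for Theorem~\ref{total}. Its proof uses (\ref{ker}) along the whole family, and not only at one point.

\begin{Prop}\label{fixed} A family of triples with constant periods on a fixed curve $C$ is trivial, unless $g=0$ and $\min(d,d')=1$.\end{Prop}

\begin{proof} If $g=0$ and $d,d'\geq2$ then $VW=H^0(2K+\Delta)$, so $\xi=0$. Assume $g\geq1$ and $s>0$. Take $t$ general and let $x=(x_P)\in\Theta_C|_\Delta$ be the velocities of the points of $\Delta$. Condition (\ref{ker}) says that $\sum_{P\in\Delta}\Res_P(x\omega\eta)=0$ for all $\omega\in V$, $\eta\in W$. By Serre duality the annihilator of $W|_\Delta$ in $L|_\Delta$ is $H^0(L)|_\Delta$. So
\[ x\cdot V|_\Delta\subset H^0(L)|_\Delta.\]
Fix $\beta\in H^0(K)$ and define $c:\Delta\ra\C$ by $c(P)=\beta(x_P)$. Since $\beta H^0(L)\subset V$, the space $V|_\Delta$ is stable under multiplication by $c$. Hence it is stable under multiplication by the characteristic function of any level set of $c$.

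Suppose $c$ is not constant. Then the convex hull of its values has a vertex $c_0\neq0$. Put $S=c^{-1}(c_0)$ and $k=\#S<s$. By the above, $\sum_{P\in S}\Res_P(x\omega\eta)=0$ for all $\omega$ and $\eta$. As $x_P\neq0$ on $S$, this gives $\dim V|_S+\dim W|_S\leq k$. By Riemann-Roch this means
\[ h^0(S-L)+h^0(S-L')\geq k.\]
A non-trivial line bundle $M$ on a curve of positive genus has $h^0(M)\leq\max(0,\deg M)$, whereas $\max(0,k-d)+\max(0,k-d')<k$. So $S\sim L$ or $S\sim L'$. By symmetry assume $S\sim L$. Since $t$ is general, the relation $NS\sim\sum N\alpha(P)P$ persists in the family. Differentiating it with Abel's theorem gives
\[ kc_0=\sum_{P\in\Delta}\alpha(P)c(P),\qquad\mbox{where }\sum_{P\in\Delta}\alpha(P)=k.\]
All $\alpha(P)$ are positive, so this contradicts the choice of $c_0$ as a vertex.

Thus $c$ is constant for every $\beta$. This means that the class of $P_t-P'_t$ is independent of $t$ for all $P\neq P'$ in $\Delta$. If $g=1$ then $\Delta$ moves by a translation, and the family is trivial. If $g\geq2$ and $P_t\neq P_0$, then $P_t+P'_0\sim P_0+P'_t$ forces $P_t$ to be the hyperelliptic conjugate of $P'_0$. Hence $P_t$ is constant.
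\end{proof}

Recall Green's $H^0$-lemma \cite[Theorem 4.e.1]{Gre}: if $M$ is base point free and $h^1(M'-M)\leq h^0(M)-2$, then $H^0(M)\otimes H^0(M')\ra H^0(M+M')$ is surjective. It was applied to $VW$ in \cite[\S 4]{Kl2}, where the first part of the following lemma can be found.

\begin{Lem}\label{green} Let $(C,\Delta,\chi)$ be a triple with $s\geq5$.
\begin{enumerate}
\item If $d,d'\geq2$ then $VW=H^0(2K+\Delta)$.
\item If $d=1$ and $g\geq2$ then $VW\supset H^0(2K+\Delta-Q)$ for some point $Q$.
\end{enumerate}
\end{Lem}

\begin{proof} (1) The case $g=0$ is clear. Otherwise assume $d\leq d'$. We need $h^1(L'-L)\leq g+d-3$. The left hand side is at most $g$. If $d=2$ then $d'>d$, and it is at most $g-1$.

(2) Let $M$ be the moving part of $K+L$. Then $M=K$ if $L\cong\cO(Q)$, and $M=K+L$ if $L$ is not effective. In both cases $h^0(M)=g$. The bundle $K+L'-M$ has degree at least $3$, so its $h^1$ is at most $g-2$ by Clifford's theorem.
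\end{proof}

\begin{Lem}\label{count} Suppose $\min(d,d')=1$, and either $g=1$, or $g=0$ and $s\geq4$. Then the triple lies in a non-trivial family with constant periods.\end{Lem}

\begin{proof} The triple has $3g-3+s$ moduli. Its periods lie in a Grassmannian of dimension $(g-1+d)(g-1+d')$, which is smaller.\end{proof}

\section{Base change}\label{base}
The next argument is modelled on the theorem of Castelnuovo and de Franchis.

\begin{Prop}\label{descent} Consider a family of Weierstrass data with $d>0$ and $p_g>0$ which is non-trivial over every open set. Let $\omega_i$ be a basis of the relative $2$-forms, and let $u$ be a meromorphic function on $\cC$ which is not constant on the general $C_t$. Suppose that on some open subset of $\cC$ the period $\tau$ is a function of $u$ and $\omega_i=f_i(u)\,du\wedge dz$.

Then the general member is the base change of a fixed Jacobian elliptic surface $Y\ra\Gamma$ by a cover $\phi_t:C_t\ra\Gamma$. Moreover:
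\begin{enumerate}
\item $d=1$, $g\geq1$, and $L\cong\cO(Q)$ for a point $Q$ lying over a smooth fiber of $Y$.
\item The family of curves $C_t$ is non-trivial.
\item If $g=1$ then $Y$ is a $K3$ surface. If $g\geq2$ then every member is special.
\end{enumerate}
\end{Prop}

\begin{proof} The quotient $\lambda=\omega_1/du$ is a meromorphic section of $L$ over $\cC$. The functions
\begin{equation}\label{tuple} u,\qquad A/\lambda^4,\qquad B/\lambda^6,\qquad\omega_i/\omega_1\end{equation}
are meromorphic on $\cC$, and on an open set they are functions of $u$. So the image of $C_t$ under the map they define is an irreducible curve independent of $t$. Let $\Gamma$ be its normalization and let $Y$ be given by $y^2=x^3+(A/\lambda^4)x+B/\lambda^6$. Then the general member is a base change of $Y$. Each $\omega_i=(\omega_i/\omega_1)\,du\wedge dx/y$ is the pull-back of a rational $2$-form on $Y$, which is holomorphic because its pull-back is.

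If all branch points of $\phi_t$ were constant, the family would be trivial. So there is a ramification point $Q$ whose image moves. For general $t$ it lies over a smooth fiber of $Y$. By (\ref{bc}) all sections of $K+L$ vanish at $Q$ to order at least $e_Q-1$. Since $d>0$, Riemann-Roch shows that $K+L$ has a base point $Q$ only if $L\cong\cO(Q)$. In that case $g=p_g\geq1$ and the base divisor is exactly $Q$. This proves (1). It also shows that $e_Q=2$ and that no other ramification point has a moving image.

The lift of $\partial/\partial t$ along which $\phi_t$ is constant therefore has a simple pole at $Q$ and no other pole. Since $h^0(\Theta_C(Q))=h^0(\Theta_C)$ for $g\geq1$, the Kodaira-Spencer class of $C_t$ is non-zero. This proves (2).

If $g=1$ then $\Gamma=\Ps^1$, because $\phi_t$ is ramified. As $p_g(Y)=1$, the surface $Y$ is $K3$. If $g\geq2$ then the $\omega_i/\omega_1$ define the canonical map of $C_t$. It factors through $\phi_t$, so $\phi_t$ is a hyperelliptic double cover and $Q$ is a Weierstrass point. The involution acts on $L$ and fixes $A$ and $B$. It acts trivially on the fibers of $2L$ at the fixed points, so $2L=\phi_t^*\cO(1)$ equivariantly. Hence $A$ and $B$ come from $\cO(2)$ and $\cO(3)$, and the general member is special. The involution, the relation $L\cong\cO(Q)$ and the invariance of $A$ and $B$ specialize, so every member is special.
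\end{proof}

\begin{Lem}\label{special} A special fibration is the central member of a non-trivial isoperiodic family of special fibrations. If the fiber over $Q$ is smooth, the configuration of singular fibers is constant in this family.\end{Lem}

\begin{proof} Regard $H,A,B$ as binary forms of degree $2g+1,2,3$. Let $\ell_t$ be a linear form whose zero moves and is $\infty$ for $t=0$. Let $C_t$ be the curve $w^2=\ell_tH$ and let $Q_t$ be its point with $\ell_t=0$. Then $(C_t,\cO(Q_t),A,B)$ is a non-trivial family of Weierstrass data. Each member is a base change of the surface
\[ Y:\ y^2=x^3+H^2Ax+H^3B.\]
This equation is minimal, because the data of $\pi$ are. So $p_g(Y)=g$, all $2$-forms are pulled back from $Y$, and the family is isoperiodic. The last statement is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncst}] Suppose $\dim\Phi_2(X)>0$. By Proposition~\ref{arc} the forms $a_i$ are closed and proportional to $dj$, so Proposition~\ref{descent} applies with $u=j$. If $g\geq2$ then $\pi$ is special.

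If $g=1$ then the $\phi_t$ form a meromorphic function on $\cC$. Since $j(\pi)$ is not constant, the functions (\ref{tuple}) restrict to $C_0$, and $\Jac(\pi)$ is the base change of $Y$ by a non-constant map $\phi_0$. Suppose $\phi_0$ has index $3$ at a point $P$ over a fiber of type $IV$. Then the fibers over all points of $\cC$ near $P$ are smooth. For general small $t$ there is a point $P_t$ near $P$ with $\phi_t(P_t)=\phi_0(P)$. Its index must be divisible by $3$, so $m_{P_t}>0$ in (\ref{bc}). This is impossible, since $\sum m_P=1$ and $m_Q=1$.

For the converse we use Proposition~\ref{lift}. Case (1) is Lemma~\ref{special}. In case (2) let $\phi$ be the cover. By (\ref{bc}) there is a unique point $Q$ with $m_Q>0$, and $m_Q=1$. With $e=e_Q$ and $\alpha=\alpha_Y(\phi(Q))$ this means $1<e(1-\alpha)\leq2$. We can write $e=e_1+e_2$ with $e_i\geq1$ and $e_i(1-\alpha)\leq1$. Indeed, if $\alpha\geq1/2$ then $1/(1-\alpha)$ is an integer, and we take it for $e_1$. If $\alpha<1/2$ then $e=2$, because $(e,\alpha)=(3,1/3)$ is excluded.

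Deform the cover by replacing its local form $\zeta^e$ at $Q$ with $\zeta^{e_1}(\zeta-t)^{e_2}$. Since $\lfloor e_1\alpha\rfloor+\lfloor e_2\alpha\rfloor=e-2=\lfloor e\alpha\rfloor$, the base changes of $Y$ form a family of minimal Weierstrass data. It is isoperiodic, because the $2$-form is pulled back from $Y$. This form vanishes on the fiber over the new ramification point. The $j$-invariant of that fiber varies with $t$, so the family is non-trivial.
\end{proof}

\begin{Exa} The cover in Theorem~\ref{noncst}(2) need not be quadratic. For general $c$ the $K3$ surface
\[y^2=x^3+u^3(u-1)^3x+u^4(u-1)^4(u-c)\]
has fibers $IV^*,IV^*,I_0^*$ over $0,1,\infty$. Take the triple covers which are totally ramified over $0$ and $1$ and simply ramified over $\infty$ and $t$. The base changes have $g=d=1$ and constant Hodge structure on $H^2$.
\end{Exa}

\section{Local Torelli}\label{Tor}
By \cite[\S\S 2--3]{Kl1}, a fibration with constant $j$-invariant and $p_g>0$ is extremal if and only if $g=0$ and $s=d+1$. The last equation says that $d'=1$.

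\begin{Lem}\label{closed} Suppose the general member of a family of Weierstrass data has constant $j$-invariant and $d'=1$. Then so has the central member. If the general member is cospecial then so is the central member.\end{Lem}

\begin{proof} The central member has constant $j$-invariant, and $d<s_0\leq s_t=d+1$. So no singular fibers collide, and the triples form a family over all of $T$. This proves the first claim, and shows that the fibrations with monodromy $\chi^{-1}$ also form a family. In the cospecial case its central member is therefore special. The set $\Delta_t$ is invariant under the hyperelliptic involution, so a point of $\Delta_t$ tending to $Q_0$ would collide with its conjugate. Hence $Q_0\notin\Delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}] Take a non-constant arc in $\Phi(X)$. The polarized Hodge structure $H^1(C_t)\subset H^1(X_t)$ is constant, so the family $C_t$ is trivial by Torelli's theorem. If the general $X_t$ had non-constant $j$-invariant, this would contradict Proposition~\ref{descent}(2), applied with $u=j$. So Remark~\ref{dict} gives a non-trivial family of triples with constant periods on a fixed curve. By Proposition~\ref{fixed} we have $g=0$ and $\min(d,d')=1$. Now $2g-2+d>0$ gives $d\geq3$, so $p_g>1$ and $d'=1$. By Lemma~\ref{closed}, $j(\pi)$ is constant and $\pi$ is extremal.

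Conversely, such a surface has $g=0$, $d'=1$ and $s\geq4$. It has no odd cohomology, so $\Phi(X)=\Phi_2(X)$. Apply Lemma~\ref{count} and Proposition~\ref{lift}.
\end{proof}

\begin{Cor}\label{finite} Consider the Jacobian elliptic surfaces of Kodaira dimension one with $p_g>0$, other than the extremal ones with constant $j$-invariant. Only finitely many of them have a given integral cohomology ring with given Hodge structure, fiber class and class of the zero section.\end{Cor}

\begin{proof} The cohomology determines $g$ and $d$, so the surfaces lie in finitely many smooth projective families. By \cite{CDK}, the integral Hodge classes of bounded norm in a polarized variation form an algebraic variety which is finite over the base. Apply this to the isomorphisms with the given cohomology. We find that the surfaces lie in finitely many families with locally constant periods. After stratifying, the bases are smooth and connected and $R^1f_*\Theta$ is locally free. By Theorem~\ref{total} such a family is trivial near any of our surfaces. Its Kodaira-Spencer map then vanishes identically, so all its members are isomorphic.
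\end{proof}

\begin{proof}[Proof of Theorem~\ref{cst}(1)--(3)] Part (1) is a case of Theorem~\ref{total}. The conditions in (2) and (3) are sufficient by Lemmas~\ref{count} and~\ref{special} and Proposition~\ref{lift}. For cospecial fibrations we use here the last statement of Lemma~\ref{special} and the symmetry of (\ref{ker}).

Conversely, take a non-constant arc in $\Phi_2(X)$. If the general member has non-constant $j$-invariant then Proposition~\ref{descent} shows that $g=d=1$ or $\pi$ is special. Otherwise Remark~\ref{dict} gives a non-trivial family of triples with constant periods, with $s_t\geq s$.

Let $g=1$. If $\min(d,d'_t)=1$ we conclude by Lemma~\ref{closed}. If not, Lemma~\ref{green} gives $d=2$ and $s_t=4$. Then $s=3$, since $(d,s)=(2,4)$ is excluded.

Let $g\geq2$ and $s\geq5$. By Lemma~\ref{green} we have $d=1$ or $d'_t=1$. Suppose $d=1$. By the same lemma $\xi$ vanishes in $H^1(\Theta_C(Q-\Delta))$, so $\partial/\partial t$ lifts to a section $v$ of $\Theta_\cC(-\log\Delta)$ with at most a simple pole along $Q$. By (\ref{av}) we have $a_i(v)\in H^0(Q-L')=0$. So the closed forms $a_i$ are proportional. With $u=a_2/a_1$ they are locally of the form $f_i(u)\,du$. By Proposition~\ref{descent} the general member is special, with a smooth fiber over $Q$. Hence $\pi$ is special. If $d'_t=1$, the same argument for $\chi^{-1}$ and Lemma~\ref{closed} show that $\pi$ is cospecial.
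\end{proof}

\begin{Rem} Suppose $P_1+\dots+P_6\sim6Q$ for distinct points on a non-hyperelliptic curve of genus $g\geq3$. In \cite[\S 4]{Kl2} this relation is used to construct a surface with six fibers of type $II^*$ which violates infinitesimal Torelli. By Theorem~\ref{cst}(3), $\Phi_2(X)$ is nevertheless a point.\end{Rem}

\section{Elliptic surfaces with few singular fibers}\label{few}
In this section $(C,\Delta,\chi)$ is a triple with $g>70$, $s\leq4$ and $N\leq6$. In particular $d,d'\leq3$. We use two inequalities of Castelnuovo \cite[Chapters III and VIII]{ACGH}. A non-degenerate curve of degree at most $k$ in $\Ps^r$, $r\geq2$, has genus at most $\sum_{i\geq1}\max(0,k-1-i(r-1))$. A function field generated by two functions of degree $m$ and $n$ has genus at most $(m-1)(n-1)$.

The first step of the next proof follows the vector bundle method for normal generation \cite{Laz}.

\begin{Prop}\label{double} The general curve in a non-trivial family of such triples with constant periods is a double cover of a curve of genus at most $11$.\end{Prop}

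\begin{proof} Assume that it is not.

\emph{Step 1: a lift of $\partial/\partial t$ with few poles.} The bundle $\Theta_\cC(-\log\Delta)|_C$ is the extension of $\cO_C$ by $\Theta_C(-\Delta)$ with class $\xi\neq0$. By \cite{Nag}, a rank two bundle of degree $e$ has a line subbundle of degree at least $(e-g)/2$. In our case this subbundle is not $\Theta_C(-\Delta)$, so it is $\cO(-D)$ with $D$ effective. Thus $\partial/\partial t$ has a meromorphic lift $v$ to $\Theta_\cC(-\log\Delta)$, whose pole divisor $D$ has degree $k$ with $1\leq k\leq(3g+2)/2$.

Consider the map $V\ra H^0(D-L')$, $\omega\mapsto a(v)$, of (\ref{av}). The poles of $v$ are vertical, so a form in the kernel vanishes on $D$. By Riemann-Roch $H^0(K+L-D)$ has codimension $k-h^0(D-L)$ in $V$. Hence
\begin{equation}\label{ineq} h^0(D-L)+h^0(D-L')\geq k.\end{equation}
We want a space of closed forms killed by $v$ whose restrictions to $C$ form a subspace $V^0\subset V$ of codimension at most $8$. If a term of (\ref{ineq}) vanishes then, after inverting $\chi$ if necessary, we can take $V^0=V$ and go to Step 4. So let $h\in H^0(D-L')$ and $h'\in H^0(D-L)$ be non-zero.

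\emph{Step 2: there is a non-constant function $f$ of degree $n$, with $n,k\leq4$ or $(n,k)=(3,6)$.} Let $k\leq2$. If $hh'$ is not constant, take $f=hh'$. Otherwise $h$ has its zeros and poles in $D$, and it has a pole because $\chi\neq1$. Then $f=v(h)/h$ is non-constant and of degree at most $2k$.

Let $k\geq3$. By (\ref{ineq}) one of $D-L$ and $D-L'$ maps $C$ to $\Ps^r$ with $k\leq2r+2$. This settles $k=3,4$. For $k\geq5$ we have $r\geq2$. Let $n$ be the degree of the map onto its image, so $nr\leq k$. If $n=1$, Castelnuovo's bound gives $g\leq28$ for $k\leq9$. For $k\geq10$ it gives $g\leq k/2+4$, hence $g\leq18$. If $n=2$, the image has degree at most $r+1$ and hence genus at most $1$. Both cases are excluded. So $n=3$, $r=2$, $k=6$, and the image is a conic. This gives $f$.

\emph{Step 3: construction of $V^0$.} Consider the functions $v(f)$, $h^N$ and $h_1/h$, for $h_1\in H^0(D-L')$. Their degrees are at most $2n+k$, $6k$ and $k$. So they are at most $24$ if $k\leq4$, and at most $36$ if $k=6$. Suppose one of these functions is not in $\C(f)$. Together with $f$ it generates a subfield of index $1$ or $2$. Index $1$ gives $g\leq\max(3\cdot23,2\cdot35)=70$. Index $2$ requires $n=4$, and then the subfield has genus at most $11$. So all these functions lie in $\C(f)$.

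Therefore $h$ is a multivalued function on $\Ps^1\times T$, and $v$ is the lift of a meromorphic vector field under $(f,t):\cC\ra\Ps^1\times T$. Let $\Tr$ be the trace of this map. For the closed extension $a$ of $\omega\in V$ put
\[ a^0=a-\frac hn\Tr(a/h).\]
This form is closed. Since $a(v)/h$ is a pull-back, we have $a^0(v)=0$. The space $V$ consists of the forms with monodromy $\chi$ which have order $>-1$ everywhere, and trace and pull-back preserve this condition. So $a^0|_C\in V$.

If $a^0|_C=0$ then $\omega/h$ is pulled back from $\Ps^1$. Its poles are bounded by $\Delta+Z$, where $Z$ is the zero divisor of the section $h$ of $D-L'$. As $\deg(\Delta+Z)=d+k\leq9$, such $\omega$ form a space of dimension at most $8$. So the forms $a^0$ give the required $V^0$.

\emph{Step 4.} Closed forms killed by $v$ are proportional, and their ratios are constant along $v$. So $V^0$ maps $C_t$ onto a curve in $\Ps^r$ which is independent of $t$, with $r\geq g+d-10$. Since $3r>2g-2+d$, this map has degree $1$ or $2$. Degree $1$ would make $C_t$ constant, contrary to Proposition~\ref{fixed}. In degree $2$ the image has degree $m\leq g-1+d/2<2r$. By Clifford's theorem its hyperplane bundle is non-special, so its genus is at most $m-r\leq9$. This contradicts our assumption.
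\end{proof}

From now on $\phi:C\ra\Gamma$ is a double cover of a curve of genus $\gamma\leq11$, with involution $\iota$ and ramification divisor $R$. Then $\deg R\geq100$, so the anti-invariant part of $\phi_*\cO_C$ has degree at most $-50$. Hence
\begin{equation}\label{pull} H^0(C,\phi^*M)=H^0(\Gamma,M)\qquad\mbox{if }\deg M<50.\end{equation}
A triple for which $L\cong\cO(Q)$, with $Q$ a Weierstrass point of a hyperelliptic curve, comes only from special fibrations, since $H^0(6Q)$ consists of polynomials in $u$.

We first treat invariant characters. For $N=2$ the decomposition used here is the classical one for Cartesian covers (see \cite{Don}).

\begin{Prop}\label{inv} Suppose $\iota^*\chi=\chi$.
\begin{enumerate}
\item If the triple is a general member of a non-trivial family with constant periods, then it is special or cospecial, or satisfies \textup{(I)} or \textup{(II)}.
\item If \textup{(I)} holds for $\phi$, then the triple is special or lies in a non-trivial family with constant periods.
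\end{enumerate}
\end{Prop}

\begin{proof} The character $\chi$ is the pull-back of two characters $\chi_0$ and $\chi_1$, whose quotient is the quadratic character of $\phi$. They give triples $(\Gamma,\Delta_i,\chi_i)$, and $V=V_0\oplus V_1$. We have $\Delta_0\cap\Delta_1=\phi(\Delta)$. Every other point of $\Delta_i$ is a branch point of weight $1/2$, and every branch point lies in $\Delta_0\cup\Delta_1$. We number the characters such that $\#(\Delta_1-\Delta_0)\geq48$. Moreover
\begin{equation}\label{L} L=\phi^*L_0-R_0,\qquad R_0=\{P\in R\mid\alpha_0(\phi(P))\geq1/2\}.\end{equation}
Comparing the signs of $\iota$ on the fibers of $L$ over $R$, we see that $L$ is a pull-back if and only if $R_0$ is empty or equal to $R$.

(1) Both triples on $\Gamma$ have constant periods. By Lemma~\ref{green} we may assume that $(\Gamma,\Delta_1)$ is constant. Then some point $\phi(Q)\in\Delta_0-\Delta_1$ moves. Apply Proposition~\ref{fixed} to $\chi_0$. If the family $(\Gamma,\Delta_0)$ is trivial, then $\Delta_0$ is moved by a non-zero vector field which vanishes on $\Delta_0\cap\Delta_1$. The set $R_0$ contains $Q$ and misses the points over $\Delta_1-\Delta_0$, so (I) holds.

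Otherwise $\gamma=0$ and $\min(d_0,d_0')=1$. If $\#\Delta_0=2$ then $\chi^2=1$ and (II) holds. If $\#\Delta_0>2$ and $d_0=1$, then all weights of $\chi_0$ away from $\phi(Q)$ are less than $1/2$. By (\ref{L}) we get $L\cong\cO(Q)$, so the triple is special. Since $Q\notin\Delta$, it is cospecial in the case $d_0'=1$.

(2) Suppose $\Delta_0\not\subset\Delta_1$. Choose a vector field which vanishes on $\Delta_0\cap\Delta_1$ and at no other point of $\Delta_0$. Move $(\Delta_0,\chi_0)$ by its flow and keep $(\Delta_1,\chi_1)$ fixed. The double covers defined by $\chi_0/\chi_1$ carry a family of triples with constant periods. It is non-trivial, since some branch point moves while at least $48$ do not.

Suppose $\Delta_0\subset\Delta_1$. There is a point $Q\in R_0$, and $\alpha_0(\phi(Q))>1/2$ because $\phi(Q)\in\Delta_1$. A vector field vanishes on $\Delta_0$, so $\gamma=0$, $\#\Delta_0=2$ and $d_0=1$. Now (\ref{L}) gives $L\cong\cO(Q)$.
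\end{proof}

For non-invariant characters we compute the annihilator of $VW$. Put
\[ E=\phi^*\Theta_\Gamma-L-\iota^*L'.\]
A section $\theta$ of $E$ is a multivalued section of $\phi^*\Theta_\Gamma=\Theta_C(R)$ with monodromy $\psi=\chi^{-1}\cdot\iota^*\chi$, such that for all $P$
\begin{equation}\label{ord} v_P(\theta)\geq\alpha(P)+\alpha'(\iota P).\end{equation}
Since $\iota$ fixes $R$, we have $E|_R=\Theta_C(R-\Delta)|_R$. Let $\xi_\theta\in H^1(\Theta_C(-\Delta))$ be the coboundary of $\theta|_R$.

\begin{Lem}\label{kernel} Suppose $\iota^*\chi\neq\chi$. Then $\theta\mapsto\xi_\theta$ is an isomorphism from $H^0(E)$ onto the annihilator of $VW$. If $\theta\neq0$ then $\gamma=0$ and $\theta^2=\phi^*q$ for a binary quartic $q$.\end{Lem}

\begin{proof} Let $\theta\neq0$. By (\ref{pull}) the section $\theta^N$ is a pull-back. So $\iota^*\theta/\theta$ is constant and $\iota^*\psi=\psi$. Also $\iota^*\psi=\psi^{-1}$, so $\theta^2$ is single-valued. By (\ref{pull}) we get $\theta^2=\phi^*q$ with $q\in H^0(2\Theta_\Gamma)$. As $\psi\neq1$, the section $q$ is not a square. This forces $\gamma=0$.

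If $\xi_\theta=0$ then $\theta$ agrees on $R$ with a section of $\phi^*\Theta_\Gamma-\Delta$, that is, with a vector field $\theta_0$ on $\Gamma$. Then $\theta\cdot\iota^*\theta$ and $\theta_0^2$ agree on $R$. For degree reasons they are equal, and $q$ is a square. So the map is injective.

For $\omega\in V$ and $\eta\in W$ we have $\theta\,\omega\,\iota^*\eta\in H^0(K+R)$ and $\iota^*\eta|_R=-\eta|_R$. The residue theorem gives $\langle\xi_\theta,\omega\eta\rangle=0$. It remains to show that $VW$ has codimension at most $h^0(E)$.

Let $\mathcal A=\phi_*(K+L)$ and $\mathcal A'=\phi_*(K+L')$. Their slopes exceed $2\gamma$. By duality, a quotient line bundle of $\mathcal A$ of degree at most $2\gamma$ gives a non-zero section of $\phi^*M-L$ with $\deg M\leq2$. Its $N$-th power is a pull-back by (\ref{pull}), contrary to $\iota^*\chi\neq\chi$. The same holds for $\mathcal A'$. Butler \cite[Theorem 2.1]{But} proved that if all quotient bundles of $\mathcal A$ and $\mathcal A'$ have slope greater than $2\gamma$, then $H^0(\mathcal A)\otimes H^0(\mathcal A')\ra H^0(\mathcal A\otimes\mathcal A')$ is surjective. The exact sequence
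\[0\ra\phi_*(2K-R+L+\iota^*L')\ra\mathcal A\otimes\mathcal A'\ra\phi_*(2K+\Delta)\ra0\]
now bounds the codimension of $VW$ by $h^1(K-E)=h^0(E)$.
\end{proof}

\begin{Prop}\label{noninv} \leavevmode
\begin{enumerate}
\item A general member of a non-trivial family with constant periods and $\iota^*\chi\neq\chi$ satisfies \textup{(II)}.
\item A triple satisfying \textup{(II)} lies in a non-trivial family with constant periods.
\end{enumerate}
\end{Prop}

\begin{proof} Let $\Nm\chi$ be the norm of $\chi$. Its local monodromy at $p\in\Gamma$ is the product of those of $\chi$ at the points over $p$. Its pull-back is $\chi\cdot\iota^*\chi$, so
\begin{equation}\label{norm} \chi^2\psi=\phi^*\Nm\chi.\end{equation}

(1) By Lemma~\ref{kernel} we have $\gamma=0$ and $\xi=\xi_\theta$ with $\theta^2=\phi^*q$. By (\ref{ord}) the quartic $q$ vanishes on $\phi(\Delta)$. Let $\nu$ be the product of $\Nm\chi$ and the monodromy of $\sqrt q$. Then $\chi^2=\phi^*\nu$, and $\nu$ is ramified only at roots of $q$.

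Suppose $P\in R\cap\Delta$. Then $\iota$ acts on the family of pointed curves $(C_t,P_t)$, so the image of $\xi$ in $H^1(\Theta_C(-P))$ is invariant. The points of $R-\Delta$ contribute invariant classes to this image, and the other points of $R\cap\Delta$ contribute nothing. The point $P$ contributes an anti-invariant class, which is non-zero unless $\theta$ vanishes at $P$ as a section of $E$. Hence $v_P(\theta)\geq2$, and $\phi(P)$ is a multiple root of $q$.

Now let $p$ be a simple root of $q$. If $p$ is a branch point, we just saw that no point of $\Delta$ lies over it, so $\nu$ has monodromy $-1$ at $p$. If $p$ is not a branch point, then $\theta$ has order $1/2$ at both points over $p$. By (\ref{ord}) exactly one of them lies in $\Delta$, and its weight is $1/2$. So $\nu$ is unramified at $p$.

Since $q$ is not a square, it has at most one multiple root. The local monodromies of $\nu$ have product $1$, so $\nu$ is the monodromy of $\sqrt G$ for a square-free factor $G$ of $q$ of even degree. If $q$ is square-free then $s+\deg G=4$. Otherwise $\deg G\leq2$. If in that case $\deg G=2$, then one of the at most two simple roots is a branch point, and $s\leq3$. This proves (II).

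(2) We may take $G$ square-free. If $s=\deg G=0$ then (I) holds and $d=0$, so Proposition~\ref{inv} applies. Otherwise, moving the points of weight $1/2$ does not change $\chi^2$. By semicontinuity of the fiber dimension we may assume that these points are general. Then $\Delta\cap R=\emptyset$. Write $\ell_p$ for a linear form vanishing at $p$. There are three cases.
\begin{itemize}
\item All roots of $G$ are branch points. Then all weights on $\Delta$ are $1/2$ and $s+\deg G\in\{2,4\}$. Let $q$ be $G\prod_{P\in\Delta}\ell_{\phi(P)}$ times a square.
\item $G=\ell_p\ell_b$, where only $b$ is a branch point, and $s=2$. The weights over $p$ are $1/4$ and $3/4$. Let $q=\ell_p^3\ell_b$.
\item $G$ is as in the previous case and $s=3$. The two weights over $p$ are equal, and the third point $P$ has weight $1/2$. Let $q=\ell_p^2\ell_b\ell_{\phi(P)}$.
\end{itemize}
In each case (\ref{norm}) shows that $\theta=\sqrt{\phi^*q}$ has monodromy $\psi$, so $\psi\neq1$, and (\ref{ord}) holds. By Lemma~\ref{kernel} the class $\xi_\theta$ is non-zero and annihilates $VW$. It is supported on $R$, so it is tangent to the locus of triples obtained by varying the branch points of $\phi$ and the points of $\phi(\Delta)$. The same argument applies at every point of this locus. So the period map on this locus is nowhere an immersion, and its fibers have positive dimension.
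\end{proof}

\begin{proof}[Proof of Theorem~\ref{cst}(4)] Special and cospecial fibrations have $\dim\Phi_2(X)>0$, as in part (3). For (I) and (II) combine Propositions~\ref{inv}, \ref{noninv} and~\ref{lift}.

Conversely, take a non-constant arc in $\Phi_2(X)$. If the general member has non-constant $j$-invariant or at least five singular fibers, then it is special or cospecial, by the proof of part (3). Otherwise Remark~\ref{dict} and Propositions~\ref{double}, \ref{inv} and~\ref{noninv} show that it is special or cospecial, or satisfies (I) or (II).

The first two conditions pass to $X$, as we saw before. So do (I) and (II). Indeed, after a finite base change the involution extends to $C_0$, and so do the vector field and the form $G$ after scaling. The number $s$ can only drop. The identities between characters can be tested on loops in $C_0$ which avoid a finite set, and such loops deform to $C_t$. The signs of $\iota$ on the fibers of $L$ over $R$ are constant, so $L$ does not become a pull-back. Finally $\chi$ stays non-trivial, because $h^0(-L)=h^{0,1}(X_t)-g$ is constant.
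\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ} D.~Arapura, F.~Greer and Y.~Zhang, \emph{Failure of the invariant cycle theorem over $\Z$}, arXiv:2602.07302.
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.
\bibitem{Bri} E.~Brieskorn, \emph{Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen}, Math. Ann. 178 (1968), 255--270.
\bibitem{But} D.~C.~Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994), 1--34.
\bibitem{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.
\bibitem{Don} R.~Donagi, \emph{The fibers of the Prym map}, arXiv:alg-geom/9206008.
\bibitem{EGW} P.~Engel, F.~Greer and A.~Ward, \emph{Periods of elliptic surfaces with $p_g=q=1$}, arXiv:2308.04563.
\bibitem{FM} R.~Friedman and J.~W.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.
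\bibitem{Gre} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem{Iit} S.~Iitaka, \emph{Deformations of compact complex surfaces, II}, J. Math. Soc. Japan 22 (1970), 247--261.
\bibitem{Ike} A.~Ikeda, \emph{Bielliptic curves of genus three and the Torelli problem for certain elliptic surfaces}, arXiv:1701.06984.
\bibitem{Kl1} R.~Kloosterman, \emph{Extremal elliptic surfaces \& infinitesimal Torelli}, arXiv:math/0210386.
\bibitem{Kl2} R.~Kloosterman, \emph{Infinitesimal Torelli for elliptic surfaces revisited}, arXiv:2007.10207.
\bibitem{Laz} R.~Lazarsfeld, \emph{A sampling of vector bundle techniques in the study of linear series}, in: Lectures on Riemann surfaces, World Scientific, 1989.
\bibitem{Nag} M.~Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. 37 (1970), 191--196.
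\bibitem{Nar} J.~C.~Naranjo, \emph{The positive-dimensional fibres of the Prym map}, Pacific J. Math. 172 (1996), 223--226.
\bibitem{NO} J.~C.~Naranjo and A.~Ortega, \emph{Global Prym-Torelli for double coverings ramified in at least 6 points}, arXiv:2005.11108.
\bibitem{Sai} M.-H.~Sait\=o, \emph{On the infinitesimal Torelli problem of elliptic surfaces}, J. Math. Kyoto Univ. 23 (1983), 441--460.
\bibitem{SB1} N.~I.~Shepherd-Barron, \emph{Generic Torelli and local Schottky theorems for Jacobian elliptic surfaces}, arXiv:2009.03633.
\bibitem{SB2} N.~I.~Shepherd-Barron, \emph{A non-linear differential equation for the periods of elliptic surfaces}, arXiv:2512.04930.
\end{thebibliography}

\end{document}
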